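# Two-stage Matching in General Graphs: Balancing against Odd Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-stage matching, the edges of a graph are revealed in two batches, and the algorithm commits to a matching in the first batch before seeing the second. Lee and Singla showed that the optimal competitive ratio in bipartite graphs is $2/3$. Whether $2/3$ is attainable in general graphs has remained open. The best known guarantees there are slightly above $1/2$ for integral matchings and $3/5$ for fractional matchings.

We show that $2/3$ is not attainable: no randomized algorithm is better than $7/11\approx0.636$-competitive. We also design a polynomial-time integral algorithm with ratio $8/13\approx0.615$. It builds on the balancing convex programs of Feng, Niazadeh and Saberi. We add a convex penalty that anticipates second-stage triangles, and turn the optimality conditions of the new program into the odd-set variables of a primal-dual analysis. Without the penalty, the algorithm attains the optimal ratio $2/3$ in general graphs whose vertices arrive in two batches.

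## 1. Introduction

A platform that matches in batches must weigh the current batch against the next one. For bipartite markets, this trade-off is well understood when there are two batches. If only one side arrives, the optimal competitive ratio is $3/4$, even with vertex weights (Feng, Niazadeh and Saberi 2022). If arbitrary edges arrive, it is $2/3$ (Lee and Singla 2020). Both results spread the first-stage matching as evenly as possible, so that no part of the graph is exhausted before the second stage.

The goal of this paper is to understand how much of this survives without bipartiteness. We consider the following problem.

> *Two-stage matching in general graphs:* An adversary fixes two edge sets $E_1$ and $E_2$ on a vertex set $V$. The algorithm sees $E_1$ and selects a matching $M_1\subseteq E_1$. It then sees $E_2$ and selects a matching $M_2\subseteq E_2$ that is vertex-disjoint from $M_1$. The objective is the expected size of $M_1\cup M_2$.

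Lee and Singla introduced this problem. For general graphs, they obtained a $3/5$-competitive fractional algorithm, and an integral algorithm with ratio $1/2+2^{-O(s)}$ for $s$ batches. To our knowledge, the only upper bound known for two batches is the bipartite bound of $2/3$.

### 1.1. Connections to Pooling Markets

In ride pooling or pairwise kidney exchange, any two participants may be compatible. An edge represents a pairing opportunity that expires at the end of its batch.

Such markets have a feature that bipartite ones lack. Suppose $v$ and $w$ compete for the same partner $u$. A balanced policy gives $u$ to each of them half of the time, so each is often free. However, they are never free together. If $v$ and $w$ become compatible in the next batch, that opportunity is lost with certainty. The platform must therefore control the joint availability of pairs, in addition to the availability of individuals.

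### 1.2. Technical Contributions

**General graphs are strictly harder.** In Section 3, we show that no algorithm is better than $7/11$-competitive. The first batch of the hard instance consists of disjoint paths of length two.

**An $8/13$-competitive algorithm.** In Section 4, we give a polynomial-time integral algorithm with ratio $8/13$. Taking edge marginals, it also improves the fractional guarantee of $3/5$. It has two main components.

- **Convex programming with wedge penalties.** Feng, Niazadeh and Saberi choose first-stage marginals by minimizing a convex function of the vertex loads, and read a dual solution from the optimality conditions. We follow this plan, but also penalize each path $v$–$u$–$w$ whose endpoints are forced to be strongly anticorrelated. The penalized paths turn out to be vertex-disjoint, and their multipliers serve as dual variables for triangles.

- **Rounding with controlled covariances.** The analysis reduces to a lower bound on the probability that two vertices are both matched or both free. We round so that a large negative covariance arises only at a heavily used common neighbor, which is what the penalty detects.

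**Optimal ratio for vertex batches.** Without the penalty, the algorithm is $2/3$-competitive whenever no second-stage edge closes an odd cycle with first-stage edges. This recovers the bipartite theorem, and it is optimal for general graphs whose vertices arrive in two batches.

Our results settle whether the bipartite ratio extends to general graphs. They do not determine the optimal ratio, which we confine to $[8/13,\,7/11]$. Table 1 summarizes the bounds, and Appendix A discusses further related work.

**Table 1.** Competitive ratios for two-stage matching. Previous bounds are from Lee and Singla (2020).

| Setting | Lower bound (previous) | Upper bound (previous) | Lower bound (this paper) | Upper bound (this paper) |
|---|---|---|---|---|
| General graphs, edge batches | $1/2+\Omega(1)$; $3/5$ fractional | $2/3$ | $\mathbf{8/13}$ | $\mathbf{7/11}$ |
| General graphs, vertex batches | as above | $2/3$ | $\mathbf{2/3}$ | – |
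| Bipartite graphs | $2/3$ | $2/3$ | $2/3$ | – |

## 2. Preliminaries

Let $G_1=(V,E_1)$. A vertex that first appears in the second stage is treated as an isolated vertex of $G_1$, and the algorithm need not know about it in advance. In the *vertex-batch* model, every edge of $E_2$ has such an endpoint. We write $z^+=\max\{z,0\}$.

**Definition 1.** Let $\mathtt{OPT}$ be the size of a maximum matching in $(V,E_1\cup E_2)$. An algorithm is *$\rho$-competitive* if $\mathbb E|M_1\cup M_2|\ge\rho\cdot\mathtt{OPT}$ for every $E_1$ and $E_2$ fixed independently of its random choices.

The best second-stage decision is a maximum matching of $E_2$ among the vertices left free by $M_1$. Hence only $M_1$ has to be designed. We start from a classical decomposition (cf. Nemhauser and Trotter 1975).

**Lemma 1.** *One can find in polynomial time a partition $V=P\cup Q\cup C$ such that:*

1. *all $G_1$-neighbors of $Q$ lie in $P$, and all isolated vertices lie in $Q$;*
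2. *$G_1$ contains a matching of $P$ into $Q$;*
3. *$C$ is covered by vertex-disjoint edges and odd cycles of $G_1[C]$.*

*Proof.* We use two standard facts (Schrijver 2003, Chapter 30). The fractional vertex cover LP has a half-integral optimum. Every extreme fractional perfect matching is supported on vertex-disjoint edges and odd cycles.

Let $P$, $Q$ and $C$ be the vertices of value $1$, $0$ and $1/2$ in such an optimal cover. This gives the first property. By complementary slackness, a maximum fractional matching saturates $P\cup C$ and uses only $P$–$Q$ edges and $C$–$C$ edges. Hall's theorem gives the second property, and an extreme fractional perfect matching of $G_1[C]$ gives the third. ∎

We call the vertices of $P$ *centers*.

## 3. General Graphs Are Harder than Bipartite Graphs

**Theorem 1.** *No randomized algorithm for two-stage matching in general graphs is better than $7/11$-competitive.*

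*Proof.* Fix an even $n$, and let $E_1$ consist of $n$ disjoint paths $v_i$–$u_i$–$w_i$. Let $m=|M_1|$ and $t=\mathbb E[m]/n$. We consider two second stages.

*Closing the triangles.* For each $i$, reveal $v_iw_i$ and an edge from $u_i$ to a new vertex. Then $\mathtt{OPT}=2n$. If $u_i$ is matched in $M_1$, both of these edges are blocked. The algorithm therefore obtains at most $2n-m$ edges, and its ratio is at most $1-t/2$.

*Linking the paths.* Choose one endpoint of each path, independently and uniformly. Reveal a uniformly random perfect matching on the $n$ chosen vertices. Then $\mathtt{OPT}=3n/2$.

Given $M_1$, the chosen endpoint of path $i$ is free with probability $f_i$, where $f_i=1/2$ if $u_i$ is matched and $f_i=1$ otherwise. By Cauchy–Schwarz, the average of $f_if_j$ over pairs $i\neq j$ is at most

$$\Big(\frac1n\sum_i f_i\Big)^2=\Big(1-\frac{m}{2n}\Big)^2\le 1-\frac{3m}{4n}.$$

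The expected size of $M_1\cup M_2$ given $M_1$ is thus at most $m+\frac n2\big(1-\frac{3m}{4n}\big)=\frac n2+\frac{5m}{8}$. For some fixed second stage of this form, the ratio is therefore at most $1/3+5t/12$.

The smaller of the two ratios is at most

$$\frac5{11}\Big(1-\frac t2\Big)+\frac6{11}\Big(\frac13+\frac{5t}{12}\Big)=\frac7{11}.\qquad∎$$

## 4. An 8/13-Competitive Algorithm

We now design the first-stage matching. The vertices of $C$ are easy to handle, so the main question is how to distribute the centers over $Q$. The following example shows that balancing the loads is not enough.

**Example 1.** Let $E_1=\{uv,\,uw,\,uv',\,u'v',\,u'w'\}$. The balanced fractional matching gives load $1/2$ to each of $v,w,v',w'$, which forces it to ignore the edge $uv'$. Suppose we use only the other four edges and match each center with probability $t$.

If $E_2=\{vw\}$, the ratio is $(1+t)/3$. If $E_2$ consists of $vw$, $v'w'$ and a pendant edge at each center, the ratio is $1-t/2$. One of these is at most $3/5$. To do better, such a rule has to give up some balance and use $uv'$.

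### 4.1. Convex programming for balanced wedges

For a vector $x$ on the $P$–$Q$ edges of $G_1$, the *load* of $v\in Q$ is $\ell_v=\sum_u x_{uv}$. A *wedge* $T=(u;v,w)$ consists of a center $u$ and an unordered pair of distinct neighbors $v,w\in Q$, which we call its *leaves*. Define

$$\Lambda_T=2x_{uv}+2x_{uw}-\ell_v-\ell_w .$$

In any random matching with marginals $x$, exactly one of $v$ and $w$ is matched with probability at least $\Lambda_T$. For $\lambda\in\{0,1\}$, consider the convex program

$$
\begin{aligned}
\min\quad &\frac12\sum_{v\in Q}\ell_v^2+\frac\lambda4\sum_{T}\Big(\big(\Lambda_T-\tfrac23\big)^+\Big)^2\\
\text{s.t.}\quad &\sum_{v\in Q:\,uv\in E_1}x_{uv}=1\quad(u\in P),\qquad x\ge0 .
\end{aligned}\tag{$\mathscr P^\lambda$}
$$

With one auxiliary variable per wedge, this is a convex quadratic program, so it can be solved in polynomial time. For $\lambda=0$, it is the unweighted balancing program of Feng, Niazadeh and Saberi with a quadratic objective.

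Fix an optimal solution $x$. Let $\beta_T=\frac\lambda2(\Lambda_T-\frac23)^+$, and call $T$ *active* if $\beta_T>0$. For $v\in Q$ and $u\in P$, define

$$\beta_v=\sum_{T\ni v}\beta_T,\qquad \pi_v=\ell_v-\beta_v,\qquad c_{uv}=\pi_v+2\sum_{T\ni u,v}\beta_T,\qquad \pi_u=\min_{v\in Q:\,uv\in E_1}c_{uv}.$$

The number $c_{uv}$ is the partial derivative of the objective with respect to $x_{uv}$. We refer to $\pi_u$ and $\pi_v$ as *prices*. A *component* always means a connected component of the graph on $P\cup Q$ formed by the edges with $x_{uv}>0$.

**Lemma 2 (Structural decomposition).** *The solution $x$ has the following properties.*

1. *Disjointness: The active wedges are vertex-disjoint. If $T=(u;v,w)$ is active, then $x_{uv},x_{uw}>1/3$ and $\ell_v=\ell_w=:\ell$. With $s=x_{uv}+x_{uw}$ and $H=2\ell-s\ge0$, we have $\Lambda_T=s-H$ and*
$$\pi_v=\pi_w=\ell-\beta_T=H+\tfrac13\ \ge\ \tfrac13,\qquad \pi_u=\ell+\beta_T=s-\tfrac13\ \le\ \tfrac23 .$$
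2. *Uniformity: If $x_{uv}>0$, then $c_{uv}=\pi_u$. In a component without an active wedge, all loads are equal. In a component with an active wedge, all loads lie in $[1/3,2/3]$.*
3. *Feasibility: $\ell_v\le1$ for all $v\in Q$.*

The proof is in Appendix B.1. In particular, all prices are nonnegative and $\beta_v\le1/6$.

Next we round $x$. For a random matching $M$, let $I_v$ indicate that $M$ covers $v$. For distinct $v,w\in Q$, let

$$\kappa_{vw}=-\mathrm{Cov}(I_v,I_w),\qquad O_{vw}=\sum_{u\in P}x_{uv}x_{uw}.$$

**Lemma 3 (Rounding).** *One can sample in polynomial time a matching $M$ with $\Pr[uv\in M]=x_{uv}$, independently across components, such that:*

1. *$\kappa_{vw}\ge0$ for all distinct $v,w\in Q$, and $\sum_{w\ne v}\kappa_{vw}=\ell_v(1-\ell_v)$;*
2. *if $v$ and $w$ lie in a component whose loads are all at most $2/3$, then*
$$\kappa_{vw}\le\tfrac14\ell_v\ell_w+\mu\,O_{vw},\qquad\text{where }\mu=\min\{\tfrac34,\,1-\ell_v\ell_w\}.$$

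The proof is in Appendix B.2.

Our algorithm has a second parameter $\tau\in(0,1]$. Put

$$\omega=\frac1{2+\tau},\qquad \rho=(1+\tau)\,\omega=1-\omega,\qquad a_u=(\tau-\pi_u)^+\quad(u\in P).$$

Note that $\rho\le2/3$ and $a_u\le\tau$.

> **Algorithm 1: Wedge-Balanced-Matching$(\lambda,\tau)$**
>
> 1. Compute $(P,Q,C)$ as in Lemma 1, solve $\mathscr P^\lambda$, and sample $M$ as in Lemma 3.
> 2. Flip one coin. With probability $2\omega$, put all of $M$ into $M_1$. With the remaining probability $\tau\omega$, put each $uv\in M$ into $M_1$ independently with probability $a_u/\tau$.
> 3. Independently of Steps 1 and 2, process the edges and odd cycles that cover $C$. Add each single edge to $M_1$ with probability $\rho$. For each odd cycle of length $k$, with probability $\rho k/(k-1)\le1$, add a uniformly random maximum matching of the cycle.
> 4. In the second stage, return a maximum matching $M_2\subseteq E_2$ on the free vertices.

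Step 3 covers each vertex of $C$ with probability exactly $\rho$. The idea behind Step 2, matching heavily loaded parts less often and correlating these decisions, is due to Lee and Singla.

**Theorem 2.** *Algorithm 1 with $(\lambda,\tau)=(1,3/5)$ is $8/13$-competitive in general graphs.*

**Theorem 3.** *Algorithm 1 with $(\lambda,\tau)=(0,1)$ is $2/3$-competitive on all instances in which no edge of $E_2$ closes an odd cycle with edges of $E_1$. These include all bipartite instances and all vertex-batch instances. In both classes, $2/3$ is optimal.*

*Overview of the proof.* In Section 4.2, we construct a dual solution whose value is $\mathbb E|M_1|$ and reduce its feasibility to one inequality about pairs of vertices in $Q$. In Section 4.3, we verify that inequality.

### 4.2. Primal-dual analysis

For distinct $v,w\in Q$, define

$$r_v=\sum_u x_{uv}a_u,\qquad d_v=\beta_v+r_v,\qquad A_{vw}=\Pr[I_v=I_w].$$

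We call $d_v$ the *debt* of $v$, and $A_{vw}$ the *agreement* of the pair. Let $\beta_{vw}=\beta_T$ if $v$ and $w$ are the leaves of an active wedge $T$, and $\beta_{vw}=0$ otherwise. We will use the identity

$$A_{vw}=\ell_v\ell_w+(1-\ell_v)(1-\ell_w)-2\kappa_{vw}.\tag{1}$$

If $v$ is in no active wedge, Uniformity gives $\pi_u=\ell_v$ whenever $x_{uv}>0$. In that case,

$$d_v=r_v=\ell_v(\tau-\ell_v)^+.\tag{2}$$

**Lemma 4.** *Suppose that $d_v\le\ell_v(1-\ell_v)$ and $\beta_v\le(1-\tau)/2$ for all $v\in Q$. Suppose also that*

$$A_{vw}\ge d_v+d_w-2\beta_{vw}\tag{3}$$

*for every edge $vw\in E_2$ whose endpoints lie in $Q$ and in the same component. Then $\mathbb E|M_1\cup M_2|\ge\rho\cdot\mathtt{OPT}$.*

*Proof.* Define nonnegative dual variables

$$Y_u=\omega(1+a_u)\ \ (u\in P),\qquad Y_v=\omega\pi_v\ \ (v\in Q),\qquad Y_c=\rho/2\ \ (c\in C),\qquad Z_T=2\omega\beta_T .$$

We have $\sum_v\ell_v=|P|$ and $\sum_v\beta_v=2\sum_T\beta_T$. The dual variables therefore sum to

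$$\sum_{u\in P}\omega(2+a_u)+\frac\rho2|C|=\mathbb E|M_1|.$$

For a pair $e$ of vertices, let $Y(e)$ be the sum of $Y$ over its two vertices, plus $Z_T$ for each wedge $T$ containing both. Let $F(e)$ be the probability that $M_1$ leaves both vertices free. We claim that

$$Y(e)\ge\rho\quad(e\in E_1),\qquad\qquad Y(e)+F(e)\ge\rho\quad(e\in E_2).\tag{4}$$

The claim implies the lemma. Let $M^*$ be a maximum matching of $E_1\cup E_2$. It has at most one edge inside any set of three vertices, so $\mathbb E|M_1|\ge\sum_{e\in M^*}Y(e)$. The second stage could take every edge of $M^*\setminus E_1$ whose endpoints are free, so $\mathbb E|M_2|\ge\sum_{e\in M^*\setminus E_1}F(e)$. Adding the two bounds and applying (4) gives the result.

Every vertex of $P\cup C$ has $Y$-value at least $\rho/2$, so (4) holds for all pairs inside $P\cup C$. Four types of edges remain.

- *Type I: $uv\in E_1$ with $u\in P$, $v\in Q$.* Here
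$$Y(uv)=\omega(1+a_u+c_{uv})\ge\omega(1+a_u+\pi_u)\ge\rho.$$

- *Type II: $uv\in E_2$ with $u\in P$, $v\in Q$.* In the second branch of Step 2, $u$ is matched with probability $a_u/\tau$, and $v$ with probability $r_v/\tau$. A union bound gives $F(uv)\ge\omega(\tau-a_u-r_v)$. Hence
$$Y(uv)+F(uv)\ge\omega(1+\tau+\ell_v-d_v)\ge\rho.$$

- *Type III: $cv\in E_2$ with $c\in C$, $v\in Q$.* The vertex $v$ is matched with probability $\omega(2\ell_v+r_v)$, which is at most $\ell_v$ because $r_v\le\tau\ell_v$. By independence, $F(cv)\ge\omega(1-\ell_v)$. Hence
$$Y(cv)+F(cv)\ge\rho/2+\omega(1-\beta_v)\ge\rho.$$

- *Type IV: $vw\in E_2$ with $v,w\in Q$.* We have $2\Pr[I_v=I_w=0]=A_{vw}+1-\ell_v-\ell_w$. Using this in the first branch of Step 2 and a union bound in the second,
$$F(vw)\ge\omega(A_{vw}+1-\ell_v-\ell_w)+\omega(\tau-r_v-r_w).$$
Therefore
$$Y(vw)+F(vw)\ge\rho+\omega\,(A_{vw}-d_v-d_w+2\beta_{vw}),$$
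and it suffices to have (3). Within a component, (3) is assumed. Across components, $\kappa_{vw}=0$, and (1) gives
$$A_{vw}=\ell_v(1-\ell_v)+\ell_w(1-\ell_w)+(1-\ell_v-\ell_w)^2\ge d_v+d_w.\qquad∎$$

*Proof of Theorem 3.* No wedge is active, so $\beta_v=0$, and $d_v=\ell_v(1-\ell_v)$ by (2). Two vertices of $Q$ in the same component are joined by an even path of $E_1$. By assumption, no edge of $E_2$ joins them. Lemma 4 now applies with $\rho=2/3$.

For optimality, let $E_1$ be a single edge, matched with probability $t$. If $E_2$ is empty, the ratio is $t$. If $E_2$ attaches a new vertex to each endpoint, the ratio is $1-t/2$. The smaller of the two is at most $2/3$. ∎

### 4.3. Bounding debts by agreements

For the rest of this section, $\lambda=1$ and $\tau=3/5$. We call an active wedge with center $u$ *low* if $\pi_u\le3/5$, and *high* otherwise.

**Lemma 5.** *Every $v\in Q$ satisfies*

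$$d_v\le\ell_v(1-\ell_v)\qquad\text{and}\qquad r_v\le\max\{\ell_v(\tfrac35-\ell_v),\ \tfrac4{225}\}.$$

*For an active wedge $T=(u;v,w)$, in the notation of Lemma 2,*

$$r_v+r_w=\begin{cases}2\ell(\tfrac35-\ell)-\beta_T\Lambda_T&\text{if $T$ is low,}\\ H(\tfrac4{15}-H)^+&\text{if $T$ is high.}\end{cases}\tag{5}$$

*Proof.* For vertices outside active wedges, use (2). Now let $v$ be a leaf of an active wedge $T=(u;v,w)$. Write $\beta=\beta_T$, $p=x_{uv}$ and $\eta=\ell-p$. Then $\eta\le H$. Since $\ell\le2/3$ and $p>1/3$, we also have $\eta<p$. Every other center that sends mass to $v$ has price $\pi_v=\ell-\beta$. Thus

$$r_v=p\,(\tfrac35-\ell-\beta)^++\eta\,(\tfrac35-\ell+\beta)^+ .$$

If $T$ is low, then $r_v=\ell(\frac35-\ell)-\beta(p-\eta)\le\ell(\frac35-\ell)$. Moreover, $2\beta=\pi_u-\pi_v\le\frac4{15}$, so $\beta\le\frac2{15}\le\frac25\ell$. Hence $d_v\le\ell(1-\ell)$.

If $T$ is high, then $r_v=\eta(\frac4{15}-H)^+\le H(\frac4{15}-H)^+\le\frac4{225}$. Hence $d_v\le\frac16+\frac4{225}<\frac29\le\ell(1-\ell)$.

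Summing the formulas for $r_v$ over the two leaves gives (5). ∎

The next lemma links the rounding to the penalty in $\mathscr P^1$.

**Lemma 6.** *Let $v,w\in Q$ be distinct vertices of equal load $\ell$, in a component whose loads are all at most $2/3$. Let $\Lambda$ be the maximum of $2/3$ and of all $\Lambda_T$ with leaves $v$ and $w$. Then*

$$O_{vw}\le\frac{\ell^2}2+\frac{\Lambda^2}8\qquad\text{and}\qquad A_{vw}\ge2\ell\Big(\frac35-\ell\Big)-\frac3{16}\Big(\Lambda^2-\frac49\Big).$$

*Proof.* For each common neighbor $u$ of $v$ and $w$, let $s_u=x_{uv}+x_{uw}$. Then $O_{vw}\le\frac14\sum_us_u^2$ and $\sum_us_u\le2\ell$. If every $s_u$ is at most $\ell$, then $\sum_us_u^2\le2\ell^2$. Otherwise, let $s>\ell$ be the largest one. Then $0<2s-2\ell\le\Lambda$, and

$$\sum_us_u^2\le s^2+(2\ell-s)^2=2\ell^2+\tfrac12(2s-2\ell)^2 .$$

This proves the first bound.

Now apply (1) and Lemma 3, with $\mu=\min\{\frac34,1-\ell^2\}$:

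$$A_{vw}\ \ge\ 1-2\ell+\tfrac32\ell^2-\mu\big(\ell^2+\tfrac14\Lambda^2\big)\ \ge\ 2\ell(\tfrac35-\ell)+h(\ell)-\tfrac3{16}(\Lambda^2-\tfrac49),$$

where

$$h(\ell)=1-\tfrac{16}5\ell+\tfrac72\ell^2-\mu\big(\ell^2+\tfrac19\big).$$

It remains to check that $h\ge0$. For $\ell\le\frac12$, the function $h(\ell)=\frac{11}{12}-\frac{16}5\ell+\frac{11}4\ell^2$ is decreasing, and $h(\frac12)=\frac1{240}$. For $\ell\ge\frac12$, we use $\ell^4\ge\frac12\ell^2-\frac1{16}$ to get

$$h(\ell)=\tfrac89-\tfrac{16}5\ell+\tfrac{47}{18}\ell^2+\ell^4\ \ge\ \tfrac{119}{144}-\tfrac{16}5\ell+\tfrac{28}9\ell^2 .$$

The last quadratic has discriminant $\frac{256}{25}-\frac{833}{81}<0$, so it is positive. ∎

*Proof of Theorem 2.* We have $\rho=8/13$ and $\beta_v\le\frac16<\frac{1-\tau}2$. By Lemmas 4 and 5, it suffices to prove (3) for distinct $v,w\in Q$ in the same component.

If some load in the component exceeds $2/3$, then all its loads are equal and it has no active wedge. All its debts vanish by (2), and (3) is trivial. So assume that all its loads are at most $2/3$.

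**Case 1: neither vertex is in an active wedge, and $\ell_v\ne\ell_w$.** A center sending mass to both vertices would have price equal to both loads. Hence $O_{vw}=0$. By (1) and Lemma 3,

$$A_{vw}\ge1-\ell_v-\ell_w+\tfrac32\ell_v\ell_w=\tfrac13+\tfrac32(\tfrac23-\ell_v)(\tfrac23-\ell_w)\ge\tfrac13 .$$

By (2), each of the two debts is at most $9/100$, so (3) holds.

**Case 2: neither vertex is in an active wedge, and $\ell_v=\ell_w=\ell$.** Lemma 6 applies with $\Lambda=2/3$. Since $A_{vw}\ge0$ as well, we get $A_{vw}\ge2\ell(\frac35-\ell)^+=d_v+d_w$.

**Case 3: $v$ and $w$ are the leaves of an active wedge $T$.** Here (3) reads $A_{vw}\ge r_v+r_w$. By Disjointness, Lemma 6 applies with $\Lambda=\Lambda_T$.

If $T$ is low, note that

$$\tfrac3{16}(\Lambda^2-\tfrac49)=\tfrac38\beta_T(\Lambda+\tfrac23)\le\beta_T\Lambda .$$

Lemma 6 and (5) then give the claim.

If $T$ is high, then $s>\frac{14}{15}$. We use Lemma 3, the first bound of Lemma 6, and the identities $2\ell=s+H$ and $\Lambda=s-H$:

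$$A_{vw}\ge\Pr[I_v=I_w=1]=\ell^2-\kappa_{vw}\ge\tfrac34(\ell^2-O_{vw})\ge\tfrac38\,sH\ge\tfrac4{15}H .$$

By (5), the last quantity is at least $r_v+r_w$.

**Case 4: one of the vertices is in an active wedge that does not contain the other.** Name the vertices so that $\beta_v\ge\beta_w$. Then $v$ is a leaf of an active wedge $T=(u;v,v')$ with $v'\ne w$. All loads in the component lie in $[1/3,2/3]$. Put $\ell=\ell_v$, $t=1-2\ell$ and $t_w=1-2\ell_w$, so that $|t|,|t_w|\le\frac13$.

If $M$ covers both $v$ and $v'$, it covers one of them by an edge not incident to $u$. This has probability at most $H$, so $\kappa_{vv'}\ge\ell^2-H$. The first part of Lemma 3 now gives

$$\kappa_{vw}\le\ell(1-\ell)-\kappa_{vv'}\le\ell t+H .$$

Since $2H=1-t-\Lambda_T$ and $\Lambda_T=\frac23+2\beta_v$, this is equivalent to $2\kappa_{vw}\le\frac13-2\beta_v-t^2$. By (1),

$$A_{vw}=\frac{1+t\,t_w}2-2\kappa_{vw}\ \ge\ \beta_v+\beta_w+\frac16+t^2-\frac{|t|}6 .$$

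We bound $r_w$ and $r_v$ by Lemma 5. As $\ell_w\ge\frac13$, we have $r_w\le\frac4{45}$. As $\ell(\frac35-\ell)=\frac1{20}+\frac t5-\frac{t^2}4$ and $|t|\le\frac13$, we have $r_v\le\frac1{20}+\frac{|t|}5-\frac{t^2}4$. Therefore

$$A_{vw}-d_v-d_w\ \ge\ \frac54t^2-\frac{11}{30}|t|+\frac1{36}.$$

This quadratic in $|t|$ has discriminant $\frac{121}{900}-\frac{125}{900}<0$, so it is positive. ∎

**Remark 1.** Algorithm 1 with $(\lambda,\tau)=(0,1/2)$ is already $3/5$-competitive. Within a component all loads equal some $\ell$, and $A_{vw}\ge|1-2\ell|\ge2\ell(\frac12-\ell)^+$, so Lemma 4 applies. Example 1 shows that no choice of $\tau$ does better when $\lambda=0$. The wedge penalty is thus essential to Theorem 2.

## 5. Conclusion

We have shown that two-stage matching is strictly harder in general graphs than in bipartite graphs, and that its optimal competitive ratio lies between $8/13$ and $7/11$. The loss comes only from second-stage edges that close odd cycles with the first stage. A balancing convex program can hedge against such edges if it prices the joint availability of vertices with a common neighbor.

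*Future directions.* We conjecture that $7/11$ is the optimal ratio. Our analysis is nearly tight in Lemma 6, which suggests looking for a rounding with smaller covariances. The bound of Theorem 1 uses integrality, so it also remains open whether $2/3$ is attainable by fractional solutions in the matching polytope. Finally, it would be interesting to know how large the gap between bipartite and general graphs is with three or more batches.

## Appendix A. Further Related Work

*Batched matching.* The closest earlier work is that of Lee and Singla (2020). They combine a primal-dual analysis with the matching skeleton of Goel, Kapralov and Khanna (2012). Feng, Niazadeh and Saberi (2022) derive that skeleton, and a vertex-weighted generalization, from convex programs. Feng and Niazadeh (2025) extend the convex programming method to fractional allocations with many stages. Jin and Ma (2022) and Lindermayr, Megow and Paul (2026) add predictions. The last four papers concern bipartite graphs with arrivals on one side.

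*Edge arrivals.* When edges arrive one at a time, no constant ratio above $1/2$ is possible (Gamlath et al. 2019). Better ratios are known under degree bounds (Buchbinder, Segev and Tkach 2019; Pashkovich and Snow 2026). Pashkovich and Snow also separate integral from fractional algorithms at maximum degree three.

*One-way communication.* In the related communication problem, the first party sends a sparse subgraph and does not commit to a matching. There, a ratio arbitrarily close to $2/3$ is attainable in general graphs (Assadi and Bernstein 2019). Theorem 1 shows that this guarantee does not survive commitment. The variables $Z_T$ in Lemma 4 are the odd-set duals of Edmonds (1965) for sets of size three.

## Appendix B. Missing Proofs of Section 4

### B.1. Proof of Lemma 2

The objective is convex and differentiable, and the feasible region is a product of simplices. The optimality conditions therefore say that $c_{uv}=\pi_u$ whenever $x_{uv}>0$.

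**Disjointness.** We may assume $\lambda=1$. For each $P$–$Q$ edge, put

$$f_{uv}=2x_{uv}-\ell_v,\qquad \gamma_{uv}=\sum_{T\ni u,v}\beta_T .$$

Then $\Lambda_{(u;v,w)}=f_{uv}+f_{uw}$ and $f_{uv}\le x_{uv}\le1$. For $u\ne u'$, we have $f_{uv}+f_{u'v}\le0$. Also, $c_{uv}=\ell_v-\beta_v+2\gamma_{uv}\le\ell_v+\gamma_{uv}$.

Let $u$ be the center of an active wedge, and choose $v$ to maximize $f_{uv}$. Then $x_{uv}\ge f_{uv}>1/3$. For any other center $u'$ adjacent to $v$, we get $f_{u'v}<-1/3$, so no wedge at $u'$ containing $v$ is active. Hence $\beta_v=\gamma_{uv}$ and $\pi_u=c_{uv}=\ell_v+\gamma_{uv}$.

Suppose $(u;v,w)$ is active. Since $f_{uw}\le f_{uv}$, a term-by-term comparison gives $\gamma_{uw}\le\gamma_{uv}$. Thus

$$\ell_v+\gamma_{uv}=\pi_u\le c_{uw}\le\ell_w+\gamma_{uv},$$

and so $\ell_w\ge\ell_v\ge x_{uv}$. It follows that $\frac23<\Lambda_{(u;v,w)}\le2x_{uw}$, that is, $x_{uw}>1/3$.

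The center $u$ has at most two edges of mass above $1/3$, so $w$ is unique. An active wedge $(u;w,w')$ avoiding $v$ would make both $(u;v,w)$ and $(u;v,w')$ active, which is impossible. Hence $u$ has exactly one active wedge, and both its edges have mass above $1/3$.

If a leaf $w$ of an active wedge $(u;v,w)$ belonged to another active wedge with center $u'\neq u$, then

$$\Lambda_{(u;v,w)}\le x_{uv}+x_{uw}-x_{u'w}<\tfrac23,$$

a contradiction. The active wedges are therefore vertex-disjoint.

For an active wedge $T=(u;v,w)$, we now have $\pi_u=\ell_v+\beta_T=\ell_w+\beta_T$, so the two loads are equal. The stated formulas follow from $\ell=(s+H)/2$, $\beta_T=(s-H)/2-1/3$ and $s\le1$.

**Uniformity.** If $x_{uv}>0$ and $uv$ is not inside an active wedge, then $\pi_u=\pi_v$. A vertex $v\in Q$ outside active wedges has $\pi_v=\ell_v$. This proves the claim for components without an active wedge.

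In any other component, follow a shortest path from $v\in Q$ to a vertex of an active wedge. The price is constant along this path, so $\pi_v\in[1/3,2/3]$. If $v$ is outside active wedges, then $\ell_v=\pi_v$. Otherwise, $\ell_v$ lies between the two prices of its wedge. In both cases, $\ell_v\in[1/3,2/3]$.

**Feasibility.** Let $P^+=\{u\in P:\pi_u>1\}$ and $Q^+=\{v\in Q:\ell_v>1\}$. A leaf $v$ of an active wedge has $\ell_v\le2/3$ and $c_{uv}\le2/3$ on all its edges. Every other $v\in Q$ has $c_{uv}=\ell_v$ on all its edges.

Consequently, all neighbors of $P^+$ in $Q$ lie in $Q^+$, and $Q^+$ receives mass only from $P^+$. Since $P$ can be matched into $Q$,

$$\sum_{v\in Q^+}\ell_v\le|P^+|\le|Q^+| .$$

This forces $Q^+=\emptyset$. ∎

### B.2. Proof of Lemma 3

We process each component independently.

**Step 1: canceling cycles.** This step is the dependent rounding of Gandhi et al. (2006), restricted to cycles. Start with $X=x$. While the support of $X$ has a cycle, add $\delta$ and $-\delta$ alternately along it. The random variable $\delta$ has mean zero and takes the two extreme values that keep $X\ge0$. Each iteration removes an edge from the support and preserves all vertex sums.

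The final vector $X$ is supported on a forest, and $\mathbb E[X]=x$. In each iteration, two edges with a common endpoint either move in opposite directions, or at least one of them stays fixed. Their product is therefore a supermartingale, which gives

$$\mathbb E[X_{uv}X_{uw}]\le x_{uv}x_{uw}\qquad(v\ne w).\tag{6}$$

**Step 2: rounding the forest.** An edge with $X_e=1$ is isolated in the forest, and we select it. Root each remaining tree and process it from the top down.

- The root selects at most one incident edge, choosing $f$ with probability $X_f$.
- A vertex whose parent edge $e$ was selected does nothing.
- Any other vertex, with parent edge $e$, selects at most one child edge, choosing $f$ with probability $X_f/(1-X_e)$.

By induction, each edge $e$ is selected with probability $X_e$. In particular, every center is covered.

This is the standard Markov distribution on a tree. A matching has probability $\prod_zp_z/\prod_ep_e$, where the products range over the vertices and edges of the tree. Here $p_z=X_f$ if $z$ is covered by $f$, and $p_z=1-\sum_{f\ni z}X_f$ if $z$ is free. Likewise, $p_e=X_e$ if $e$ is selected, and $p_e=1-X_e$ otherwise. The distribution therefore does not depend on the root.

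**Step 3: covariances.** Condition on $X$, and let $\kappa_{vw}(X)=-\mathrm{Cov}(I_v,I_w\mid X)$. This is zero if $v$ and $w$ lie in different trees.

Otherwise, root their tree at $v$. Let $e_1,\dots,e_{2k}$ be the path from $v$ to $w$. Write $X_i=X_{e_i}$, and let $\xi_i$ indicate that $e_i$ is selected. The sampling rule gives

$$
\begin{aligned}
\mathrm{Cov}(I_v,\xi_1)&=X_1(1-\ell_v),\\
\mathrm{Cov}(I_v,\xi_{i+1})&=-\frac{X_{i+1}}{1-X_i}\,\mathrm{Cov}(I_v,\xi_i),\\
\mathrm{Cov}(I_v,I_w)&=\frac{1-\ell_w}{1-X_{2k}}\,\mathrm{Cov}(I_v,\xi_{2k}).
\end{aligned}
$$

Multiplying these identities, and using $X_1\le\ell_v$ and $X_{2k}\le\ell_w$, we obtain

$$0\ \le\ \kappa_{vw}(X)=(1-\ell_v)(1-\ell_w)\prod_{i=1}^{2k}\frac{X_i}{1-X_i}\ \le\ X_1X_{2k}\prod_{i=2}^{2k-1}\frac{X_i}{1-X_i}.\tag{7}$$

The loads do not depend on $X$, so $\kappa_{vw}=\mathbb E[\kappa_{vw}(X)]\ge0$. Since $\sum_{w\in Q}I_w=|P|$ is constant, $\sum_{w\ne v}\kappa_{vw}=\mathrm{Var}(I_v)=\ell_v(1-\ell_v)$. This proves the first part.

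For the second part, suppose first that $k\ge2$. Group the interior edges into the pairs $(e_2,e_3),\dots,(e_{2k-2},e_{2k-1})$. Each pair meets at a vertex of $Q$, so its masses $a$ and $b$ satisfy $a+b\le2/3$. Hence

$$\frac{a}{1-a}\cdot\frac{b}{1-b}=\frac{ab}{1-a-b+ab}\le\frac{1/9}{1/3+1/9}=\frac14,$$

and (7) gives $\kappa_{vw}(X)\le\ell_v\ell_w/4$.

If $k=1$, then $\kappa_{vw}(X)\le X_1X_2$. Since $X_1+X_2\le1$, we have $X_1X_2\le\min\{\ell_v\ell_w,\frac14\}$. As $1-\mu=\max\{\ell_v\ell_w,\frac14\}$, it follows that $(1-\mu)X_1X_2\le\ell_v\ell_w/4$.

In every case, therefore,

$$\kappa_{vw}(X)\le\tfrac14\ell_v\ell_w+\mu\sum_uX_{uv}X_{uw}.$$

Taking expectations and applying (6) completes the proof. ∎
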